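# A Fujita–Kato theorem for the three-dimensional compressible Navier–Stokes equations with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence of classical solutions to the isentropic compressible Navier–Stokes equations in $\mathbb R^3$, with vacuum allowed, under smallness in weak critical norms. With vacuum at infinity, it suffices that the velocity be small in $\dot B^{1/2}_{2,\infty}\supset\dot H^{1/2}$ and the pressure be small in $L^{3/2,\infty}$. The threshold is explicit in all parameters and does not degenerate as $\gamma\to1$. With positive density at infinity, it suffices that the velocity be small in $\dot B^{1/2}_{2,\infty}$ and the density perturbation be small in $L^2+\dot B^{1/2}_{2,\infty}$. The energy need not be small in either case. We also show that such data can amplify the density by an arbitrarily large factor, so the bound $\rho\le2\bar\rho$ underlying earlier proofs is false in this class.

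## 1. Introduction

We consider, on $\mathbb R^3$,
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u+\nabla P=Lu:=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u,\tag{1.1}$$
with $(\rho,u)\to(\tilde\rho,0)$ at infinity and $\tilde\rho\ge0$. Here $\dot u=D_tu=u_t+u\cdot\nabla u$, $P=A\rho^\gamma$, $A>0$, $\gamma>1$, $\mu>0$ and $2\mu+3\lambda\ge0$. Put
$$\nu=2\mu+\lambda,\quad \tilde P=P(\tilde\rho),\quad Q=P-\tilde P,\quad R=(P-2\tilde P)_+,\quad H(\rho)=\rho\int_{\tilde\rho}^\rho \frac{Q(s)}{s^2}\,ds .$$
Let $a(u,v)=\int\mu\nabla u:\nabla v+(\mu+\lambda)\operatorname{div}u\operatorname{div}v$ and $a(u)=a(u,u)$. With $P_0=P(\rho_0)$ and $R_0=R(\rho_0)$, set
$$E_0=\int\tfrac12\rho_0|u_0|^2+H(\rho_0),\qquad M_0=a(u_0)+\frac{\|R_0\|_2^2+\gamma\tilde PE_0}{\nu}.$$

Write $D^1=\{v\in L^6:\nabla v\in L^2\}$ and $D^k=\{v:\nabla^kv\in L^2\}$ for $k\ge2$. We always assume $0\le\rho_0\le\bar\rho$ and the qualitative conditions of [9, 10]:
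$$\begin{gathered}E_0<\infty,\qquad(\rho_0-\tilde\rho,\,P_0-\tilde P)\in H^3,\qquad u_0\in D^1\cap D^3,\\ -Lu_0+\nabla P_0=\rho_0g\quad\text{with } g\in D^1,\ \sqrt{\rho_0}\,g\in L^2 .\end{gathered}\tag{1.2}$$

### Known results

- Huang, Li and Xin [10] obtained global classical solutions with $\rho\le2\bar\rho$ when $E_0$ is small in terms of $\|u_0\|_{\dot H^\beta}$, for $\beta\in(1/2,1]$.
- Hou, Peng and Zhu [9, Theorem 1.1] took $\tilde\rho=0$ and $\|\nabla u_0\|_2^2\le M$, and required only that $(\gamma-1)^{1/3}E_0/\mu$ be small. See also [8].
- Wen [13] found a scaling-invariant condition for $\tilde\rho=0$. H. Xu and Zhong [14] improved it to
$$\max\{1+A,\gamma\}^6(1+\bar\rho)^3\mu^{-5}E_0M_0\le c,$$
with $c$ absolute.
- For $\tilde\rho>0$, L. Xu and Zhong [15] required $\tilde\rho^{(3-\gamma)/2}(\|\nabla u_0\|_2^2+\tilde PE_0)$ to be small, in terms of $\bar\rho/\tilde\rho$ and the coefficients.
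- Danchin [4] required $u_0$ to be small in $\dot B^{1/2}_{2,1}$ and $\rho_0-\tilde\rho$ to be small in $\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}$, with $\tilde\rho>0$. This excludes vacuum.

For inhomogeneous *incompressible* flow, where the density bound is automatic, smallness in $\dot H^{1/2}$ or $\dot B^{1/2}_{2,\infty}$ was treated in [6] and [1].

### New results

We measure the velocity by the weighted $K$-functional
$$K(\tau)=\inf_{V\in D^1}\Big\{\int\rho_0|u_0-V|^2+\tau\,a(V)\Big\},$$
and define the dimensionless quantities
$$S=\frac{\bar\rho^3}{\mu^5}\left(\sup_{\tau>0}\frac{K(\tau)^2}{\tau}+\frac{\|R_0\|_{L^{3/2,\infty}}^3}{\gamma\nu}+\frac{\gamma\tilde PE_0^2}{\nu}\right),\qquad \Theta=\frac{\bar\rho^3M_0}{\mu^5}\min\Big\{E_0,\frac{\nu M_0}{\gamma P(\bar\rho)}\Big\}.$$

**Theorem 1.** There are absolute constants $\varepsilon_0,C>0$ with the following property. Let $\tilde\rho\ge0$ and $0<\varepsilon\le\varepsilon_0/\gamma$, and suppose $S\le\varepsilon^4$. Then (1.1) has a unique global classical solution, and
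$$\rho\le\bar\rho\,(2+\varepsilon^{-4}\Theta)^{C\varepsilon},\qquad P(x,t)\le3\max\Big\{\tilde P,\frac{\nu}{\gamma t}\Big\}.\tag{1.3}$$

Let $\mathcal B=\dot B^{1/2}_{2,\infty}$, with norm $\|f\|_{\mathcal B}=\sup_j2^{j/2}\|\hat f\|_{L^2(2^j\le|\xi|<2^{j+1})}$. Let $u_0^s$ and $u_0^g$ be the solenoidal and gradient parts of $u_0$. Choosing $V$ by truncating each part in frequency gives
$$K(\tau)\le\int\min(\bar\rho,\tau\mu|\xi|^2)|\hat u_0^s|^2+\min(\bar\rho,\tau\nu|\xi|^2)|\hat u_0^g|^2\,d\xi.\tag{1.4}$$
The right side is at most $C\sqrt{\bar\rho\tau}\,(\sqrt\mu\|u_0^s\|_{\mathcal B}^2+\sqrt\nu\|u_0^g\|_{\mathcal B}^2)$. This yields:

**Corollary.** There is an absolute $c>0$ such that, for $\tilde\rho=0$, the solution is global whenever
$$\frac{\bar\rho}{\mu}\Big(\|u_0^s\|_{\mathcal B}+(\nu/\mu)^{1/4}\|u_0^g\|_{\mathcal B}\Big)+\frac{\bar\rho\,\|P_0\|_{L^{3/2,\infty}}}{\mu^{5/3}\nu^{1/3}}\le\frac c\gamma .$$

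For $\tilde\rho>0$, the restriction on the energy can also be removed.

**Theorem 2.** Let $\tilde\rho>0$. There is $\varepsilon=\varepsilon(\mu,\lambda,A,\gamma,\tilde\rho,\bar\rho)>0$ such that, if
$$\|u_0\|_{\mathcal B}+\|\rho_0-\tilde\rho\|_{L^2+\mathcal B}\le\varepsilon,$$
then (1.1) has a unique global classical solution, and its density is bounded uniformly in time.

**Theorem 3.** Let $\tilde\rho=0$ and fix $\mu,\lambda,A,\gamma,\bar\rho$. For every $\eta>0$ and $\Lambda>1$ there are data in $C_c^\infty$ satisfying (1.2), $\rho_0\le\bar\rho$ and
$$\|u_0\|_{\dot H^{1/2}}+\|P_0\|_{3/2}+E_0\le\eta,$$
whose solution is global and satisfies $\sup\rho>\Lambda\bar\rho$.

### Comparison with the known results

**(a) Scaling-invariant conditions.** Taking $V=0$ and $V=u_0$ gives $K(\tau)^2/\tau\le a(u_0)\int\rho_0|u_0|^2$. Also $\|R_0\|_{3/2}^3\le\|R_0\|_1\|R_0\|_2^2$, and $R\le12\gamma H$ by (2.3) below. Hence
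$$S\le12\bar\rho^3\mu^{-5}E_0M_0.$$
So $\gamma^4\bar\rho^3\mu^{-5}E_0M_0\le c$ gives a global solution with $\rho\le\frac32\bar\rho$. This contains the size conditions of [13, 14]. It also contains that of [15], because $E_0\le\nu M_0/(\gamma\tilde P)$.

**(b) Nearly isothermal flow.** In the setting of [9, Theorem 1.1], with $\gamma\le3/2$, we have
$$\int\rho_0|u_0|^2\le CM\|\rho_0\|_{3/2}\le C\|P_0\|_1^{2/3}.$$
Thus $S\to0$ and $\Theta$ stays bounded as $\|P_0\|_1\to0$, uniformly in $\gamma$. Since $\|P_0\|_1\le(\gamma-1)E_0$, smallness of $(\gamma-1)E_0$ suffices in place of $(\gamma-1)^{1/3}E_0$, still with $\rho\le2\bar\rho$. Larger $\gamma$ is covered by (a).

We do not compare with [9, Theorem 1.2]. Its Lemma 4.2 fails already at $t=0$ for fixed data as $\gamma\to1$.

**(c) Small energy.** Under the hypotheses of [10], $K(\tau)\le\min(2E_0,C\tau^\beta)$, so $S\to0$ as $E_0\to0$. We reach the endpoint $\beta=1/2$ for small norm. By Theorem 3, the bound $\rho\le2\bar\rho$ fails there.

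**(d) The improvement is strict.** Let $0\ne v\in C_c^\infty(\{1<|x|<2\})$ and $u_0=\eta\sum_{j=j_0}^{j_1}2^jv(2^jx)$. Then $|\hat u_0|\le C\eta|\xi|^{-2}$, so $\|u_0\|_{\mathcal B}\le C\eta$.

For the Corollary, take $j_0$ large and let $\rho_0$ be a cutoff at scale $2^{-j_0}$, equal to $\bar\rho$ near $\operatorname{supp}u_0$. As $j_1\to\infty$, both $\int\rho_0|u_0|^3$ and $E_0M_0$ tend to infinity. In Theorem 2 one may also let $j_0\to-\infty$. Then $E_0$, $\|u_0\|_3$ and $\|\nabla u_0\|_2$ are all arbitrarily large, with every parameter fixed.

These comparisons concern the size conditions. The papers [4, 13–15] work with less regular solutions, and the $L^p$ extensions of [4] admit oscillating velocities that we do not cover.

### Method

We replace the usual assumption $\rho\le2\bar\rho$ by a scale-invariant bound on the excess density, of the form $\int(\rho-6\bar\rho)_+^{q}\lesssim t^{3/2}$. Along each trajectory, $\log\rho$ increases only slightly on each dyadic time interval. A particle with very large density was therefore already compressed at a much earlier time, when very little mass was compressed. This recovers the bound, as in the John–Nirenberg lemma.

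We use several known ideas:

- Hoff's effective viscous flux estimates [7];
- the momentum potential and commutator of Lions [11] and Desjardins [5];
- Zlotnik's damping argument, as used in [10];
- Calderón's splitting of the data [2], and the relative energy method;
- a Duhamel estimate in weak critical spaces in the style of Meyer [12].

## 2. Preliminaries

We rescale $\rho,t,u,P$ by $\bar\rho,\ \bar\rho/\mu,\ \mu/\bar\rho,\ \mu^2/\bar\rho$ respectively. This preserves $S$ and $\Theta$, so **from now on $\mu=\bar\rho=1$**. Then $\nu>1$ and $\tilde\rho\le1$.

The parabolic scaling $(\rho,u)\mapsto(\rho,\ell u)(\ell x,\ell^2t)$ maps solutions to solutions with $A$ replaced by $\ell^2A$.

**Local theory** (Cho and Kim [3]; see also [10, Lemma 2.1]). Under (1.2) there is a unique solution on some interval $[0,T]$, classical for $t>0$, with
$$\begin{gathered}(\rho-\tilde\rho,Q)\in C_tH^3,\quad u\in C_t(D^1\cap D^3)\cap L^2_tD^4,\quad u_t\in L^\infty_tD^1\cap L^2_tD^2,\\ \sqrt\rho u_t\in L^\infty_tL^2,\quad\sqrt\rho u_{tt}\in L^2_tL^2,\quad \sqrt t\,u\in L^\infty_tD^4,\quad tu_t\in L^\infty_tD^3,\quad tu_{tt}\in L^\infty_tD^1.\end{gathered}$$
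The time $T$ is bounded below in terms of the norms in (1.2). "Global" means that the solution lies in this class for every $T$.

The following standard criterion is proved in the Appendix.

**Lemma 0.** The solution extends past $T^*<\infty$ if, near $T^*$, $\|\rho\|_\infty+\|\nabla u\|_2$ is bounded and $\sqrt\rho\dot u\in L^2_tL^2$.

Lagrangian coordinates give two identities. First, let $b\in C^1$ satisfy $b(\rho_0)\in L^1$ and $\rho b'-b\in L^\infty_tL^2$. Then
$$\frac d{dt}\int b(\rho)=-\int(\rho b'-b)\operatorname{div}u.\tag{2.1}$$
Second, let $V\in D^1$ be independent of time, with $\sqrt{\rho_0}(u_0-V)\in L^2$. Then $v=u-V$ satisfies
$$\frac12\frac d{dt}\int\rho|v|^2+a(u)=a(u,V)+\int Q\operatorname{div}v-\int\rho(u\cdot\nabla V)\cdot v.\tag{2.2}$$
Taking $b=H$ and $V=0$ gives $\int H(\rho(t))+\int_0^ta(u)\le E_0$.

We also have
$$Q^2\le4\gamma(P+\tilde P)H.\tag{2.3}$$
Indeed, choose $s$ with $Q(s)=Q(\rho)/2$. Then $H\ge\frac12|Q|\,|\rho/s-1|$. Now $x=(\rho/s)^\gamma=2P/(P+\tilde P)$ lies in $[0,2]$, where $|x^{1/\gamma}-1|\ge|x-1|/(2\gamma)$. This proves (2.3).

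## 3. Estimates without a uniform density bound

In Sections 3 and 4, the constants $c$ and $C$ are absolute. Define
$$t_*=\frac{\nu}{\gamma\tilde P}\in(0,\infty],\qquad\sigma(t)=\min(t,t_*),\qquad I_t=[t-\sigma(t)/2,\,t].$$
On $I_t$ we have $\sigma(t)/2\le\sigma\le\sigma(t)$.

Let $G=\nu\operatorname{div}u-Q$ and $\omega=\operatorname{curl}u$, so that
$$\rho\dot u=\nabla G-\operatorname{curl}\omega.\tag{3.1}$$
Set
$$X=\|\omega\|_2^2+\frac{\|G\|_2^2+\|Q\|_2^2}\nu,\qquad\mathcal D=\|\sqrt\rho\dot u\|_2,\qquad h=(\rho-6)_+,$$
$$z=\sigma^{1/4}X^{1/2},\qquad Z(t)=\sup_{I_t}z,\qquad W=z+\sigma^{3/4}\mathcal D+\sigma^{5/8}\|Q\|_4/\nu .$$
Since $a(u)=\|\omega\|_2^2+\nu\|\operatorname{div}u\|_2^2$, we have
$$\|\nabla u\|_2^2\le a(u)\le2X,\qquad X\le2a(u)+3\|Q\|_2^2/\nu.$$

Throughout this section we assume that, on $(0,T]$,
$$z\le\delta,\qquad\int(h^6+h^{16})\le\sigma^{3/2},\qquad\gamma P\le\frac{4\nu}\sigma,\tag{H}$$
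where $\delta\le c/\gamma$ and $c$ is sufficiently small. These conditions hold for small $T$.

Under (H), $|Q|\le4\nu/\sigma$. Using $\|Q\|_4^2\le\|Q\|_\infty\|Q\|_2$, we get
$$W^2\le C(\sigma^{3/2}\mathcal D^2+z).\tag{3.2}$$

**Lemma 1.** Under (H),
$$\|\nabla u\|_4\le C\sigma^{-5/8}W,\qquad\|u\|_\infty\le C\sigma^{-1/2}W,\tag{3.3}$$
$$X'+\mathcal D^2\le C\sigma^{-1}\sqrt{a(u)X}.\tag{3.4}$$
Consequently, for $t\le T$ and $\tau\le\min(T,t_*)$,
$$\int_{I_t}\sigma^{1/2}\mathcal D^2\le CZ(t)^2,\qquad z(t)^2\le\frac{C}{\sqrt{\sigma(t)}}\int_{I_t}X,\qquad\int_0^\tau\|u\|_\infty\le C\sqrt\tau.\tag{3.5}$$

*Proof.* By (3.1), $|G|+|\omega|\le C|x|^{-2}*(\rho|\dot u|)$. Split $\rho=\min(\rho,6)+h$ and use $\|h\dot u\|_{12/7}\le\|h\|_6^{1/2}\mathcal D$. The Hardy–Littlewood–Sobolev inequality gives
$$|G|+|\omega|\le F_1+F_2,\qquad\|F_1\|_6\le C\mathcal D,\qquad\|F_2\|_4\le C\sigma^{1/8}\mathcal D.\tag{3.6}$$

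Let $Y=|\omega|+|G|/\sqrt\nu$. Treating the sets $\{F_1\ge F_2\}$ and $\{F_1<F_2\}$ separately,
$$\|Y\|_4\le C\|Y\|_2^{1/4}\|F_1\|_6^{3/4}+2\|F_2\|_4\le C\sigma^{-5/8}W.$$
The div–curl estimate now gives the first bound in (3.3). The second follows from $\|u\|_\infty\le C(\sigma^{-1/4}\|u\|_6+\sigma^{1/8}\|\nabla u\|_4)$. By interpolation, also $\|\nabla u\|_3\le C\sigma^{-1/2}W$.

Multiply (3.1) by $\dot u$, and use
$$\operatorname{div}\dot u=D_t\operatorname{div}u+\partial_iu_j\partial_ju_i,\qquad\operatorname{curl}\dot u=D_t\omega+\omega\operatorname{div}u-\omega\cdot\nabla u,$$
together with $D_tQ=-\gamma P\operatorname{div}u$. Adding the $L^2$ identity for $Q$, we find
$$\begin{aligned}\tfrac12X'+\mathcal D^2={}&\int(\omega\cdot\nabla u)\cdot\omega+\tfrac12\big(G^2/\nu-|\omega|^2\big)\operatorname{div}u-G\,\partial_iu_j\partial_ju_i\\&+\frac1\nu\int\big(\gamma P(G-Q)+\tfrac12Q^2\big)\operatorname{div}u.\end{aligned}\tag{3.7}$$

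By (H), the second integral is at most
$$C\sigma^{-1}\sqrt{\nu X}\,\|\operatorname{div}u\|_2\le C\sigma^{-1}\sqrt{a(u)X}.$$
The first is at most
$$C\|\nabla u\|_2\big(\|Y\|_4^2+\|F_1\|_6\|\nabla u\|_3+\|F_2\|_4\|\nabla u\|_4\big)\le C\sigma^{-5/4}\sqrt{a(u)}\,W^2.$$
By (3.2), this is bounded by $C\delta\mathcal D^2+C\sigma^{-1}\sqrt{a(u)X}$. This proves (3.4).

Integrating (3.4) over $I_t$ gives the first bound in (3.5). Integrating over $[s,t]$ and averaging in $s\in I_t$ gives the second. The third follows by summing (3.3) over the intervals $I_{2^{-j}\tau}$. ∎

**Lemma 2.** Under (H), for every particle trajectory $x(s)$ and every interval $I\subset I_t$,
$$\Big|\int_IG(x(s),s)\,ds\Big|\le CZ(t).$$

*Proof.* Fix a smooth $\chi$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $r>0$ let
$$k(x)=\chi(|x|/r)\frac{x}{4\pi|x|^3}.$$
Then $\operatorname{curl}k=0$, and $\operatorname{div}k$ is the Dirac mass minus a function $\phi$. This function is supported in $\{r/2\le|x|\le r\}$ and satisfies $|\phi|\le Cr^{-3}$.

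Put $\psi=k_i*(\rho u_i)$. Convolving (3.1) with $k$ yields
$$G=D_t\psi+\phi*G-\mathcal C,\tag{3.8}$$
where
$$\mathcal C(x)=\int\partial_jk_i(x-y)\,\big(u_j(x)-u_j(y)\big)\,(\rho u_i)(y)\,dy.$$

Take $r=\sqrt{\sigma(t)}$. On $I_t$, (H) gives $\|\rho\|_{L^{16}(B(x,r))}\le Cr^{3/16}$ for every $x$. Hence
$$|\psi|\le Cr^{3/16}\|k\|_{48/37}\|u\|_6\le Cr^{1/2}\|\nabla u\|_2\le CZ(t).$$
By (3.6), $|\phi*G|\le Cr^{-1/2}\mathcal D$. By Morrey's inequality, and since $\frac{11}4\cdot\frac{16}{15}<3$,
$$|\mathcal C|\le C\|\nabla u\|_4\|u\|_\infty\int_{B(x,r)}\frac{\rho(y)\,dy}{|x-y|^{11/4}}\le Cr^{1/4}\|\nabla u\|_4\|u\|_\infty\le\frac{CW^2}\sigma.$$
Integrate (3.8) along the trajectory and use (3.2) and (3.5). ∎

**Lemma 3.** Under (H), $\gamma P\le3\nu/\sigma$. Moreover, if $q\ge2$ and $\delta\le c/q$, then
$$\int_{\{\rho>6\}}\rho^q\le C_q\,\delta^2t^{3/2}\qquad\text{for }t\le\min(T,t_*).\tag{3.9}$$
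In particular, for small $\delta$ the last two conditions in (H) hold with strictly smaller constants.

*Proof.* Along a trajectory with $\rho>0$, the function $y=\nu/(\gamma P)$ satisfies
$$y'=1+(\gamma G/\nu-1/t_*)\,y.$$
Solving on $I_t$ and using Lemma 2,
$$y(t)\ge e^{-C\gamma\delta}\int_0^{\sigma(t)/2}e^{-s/\sigma(t)}\,ds\ge\sigma(t)/3.$$
This is the pressure bound. For $t\ge t_*$ it gives $\rho\le3$, so $h=0$.

Now let $t\le t_*$. The function $b=(\sqrt\rho-1)_+^2$ satisfies $\rho b'-b=\sqrt b$, and $b(\rho_0)=0$. By (2.1),
$$\|(\sqrt{\rho(t)}-1)_+\|_2\le\frac12\int_0^t\|\operatorname{div}u\|_2\le C\delta t^{3/4}.$$
Therefore
$$\int_{\{\rho(t)>2\}}\rho(t)\le C\delta^2t^{3/2}.\tag{3.10}$$

Along trajectories, $(\log\rho)'\le1/t_*-G/\nu$. Apply Lemma 2 on $j$ consecutive dyadic intervals. If $e^{C\delta}\le2^{1/q}$, this gives
$$\rho(x(t),t)\le3\cdot2^{j/q}\,\rho\big(x(2^{-j}t),2^{-j}t\big).$$
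So a particle with density above $6\cdot2^{j/q}$ at time $t$ had density above $2$ at time $2^{-j}t$. The flow preserves mass, so (3.10) gives
$$\int_{\{\rho(t)>6\cdot2^{j/q}\}}\rho(t)\le C\delta^2\,2^{-3j/2}t^{3/2}.$$
Multiplying by $(6\cdot2^{(j+1)/q})^{q-1}\le C_q2^j$ and summing over $j\ge0$ proves (3.9). The case $q=16$ improves the second condition in (H). ∎

## 4. Proof of Theorem 1

It remains to improve the bound $z\le\delta$. We use a different energy at each time scale. For $0<\tau\le t_*$ put
$$p=\frac\nu{\gamma\tau}\ge\tilde P,\qquad\Pi=\min\Big(R,\frac{R^2}p\Big),\qquad H_\tau(\rho)=\rho\int_0^\rho\frac{\Pi(s)}{s^2}\,ds,$$
$$\kappa(\tau)=K(\tau)+\int H_\tau(\rho_0)+\frac{\tau E_0}{t_*}.$$

For $1<\alpha\le2$ we have $\Pi\le R^\alpha p^{1-\alpha}$. Also $R(s)\le(s/\rho)^\gamma R(\rho)$ for $s\le\rho$. Hence
$$H_\tau\le\frac{R^\alpha p^{1-\alpha}}{\gamma(\alpha-1)}.$$
Use this first with $\alpha=2$ everywhere. Then use it with $\alpha=2$ on $\{R_0\le p\}$ and $\alpha=5/4$ on $\{R_0>p\}$. The result is
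$$\int H_\tau(\rho_0)\le\min\Big\{\frac\tau\nu\|R_0\|_2^2,\ C\Big(\frac{\tau}{\gamma\nu}\Big)^{1/2}\|R_0\|_{L^{3/2,\infty}}^{3/2}\Big\}.\tag{4.1}$$
Since also $H_\tau\le H$,
$$\kappa(\tau)\le C\min\{\sqrt{S\tau},\ M_0\tau,\ E_0\}.\tag{4.2}$$

**Lemma 4.** Under (H), $z^2\le C\kappa(\sigma)/\sqrt\sigma$ on $(0,T]$.

*Proof.* Fix $\tau\le\min(T,t_*)$ and $V$ as in (2.2). For $t\le\tau$ let
$$\mathcal F=\int\big(\tfrac12\rho|v|^2+H_\tau(\rho)\big)+\tau a(V)+\frac{\tau E_0}{t_*}.$$
By (2.1) and (2.2),
$$\mathcal F'+a(u)=a(u,V)-\int\rho(u\cdot\nabla V)\cdot v+\int(Q-\Pi)\operatorname{div}u-\int Q\operatorname{div}V.$$

*The first two terms.* Since $\rho\le\sqrt{6\rho}+h$, the convective term is at most
$$C\|u\|_\infty\|\nabla V\|_2\|\sqrt\rho v\|_2+\|h\|_6\|u\|_6\|\nabla V\|_2\|v\|_6.$$
By (H), $\|h\|_6\|u\|_6\le C$. Using only $\mathcal F\ge\frac12\int\rho|v|^2+\tau a(V)$, we obtain
$$|a(u,V)|+\Big|\int\rho(u\cdot\nabla V)\cdot v\Big|\le\frac{a(u)}4+C\Big(\frac1\tau+\frac{\|u\|_\infty}{\sqrt\tau}\Big)\mathcal F.\tag{4.3}$$

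*The pressure terms.* On $\{P\le8\tilde P\}$, (2.3) gives
$$(Q-\Pi)^2\le Q^2\le C\nu H/t_*.\tag{4.4}$$

On $\{P>8\tilde P\}$ we have $R(s)\ge R(\rho)/4$ for $2^{-1/\gamma}\rho\le s\le\rho$. Hence $\Pi\le C\gamma H_\tau$ there. On this set also $Q=R+\tilde P\le2R$ and $0\le Q-\Pi\le2\min(R,p)$. Using (H),
$$(Q-\Pi)^2\le4p\,\Pi\le\frac{C\nu H_\tau}\tau,\qquad Q^2\le4\max(R,p)\,\Pi\le\frac{C\nu H_\tau}t.$$

Altogether, $\|Q-\Pi\|_2^2\le C\nu\mathcal F/\tau$ and $\|Q\|_2^2\le C\nu\mathcal F/t$. It follows that
$$\mathcal F'+\frac{a(u)}2\le C\Big(\frac1{\sqrt{t\tau}}+\frac{\|u\|_\infty}{\sqrt\tau}\Big)\mathcal F.$$
By (3.5), the coefficient has integral at most $C$ over $(0,\tau)$. Gronwall's inequality bounds $\sup\mathcal F+\int_0^\tau a(u)$ by $C\mathcal F(0)$. Hence $\int_{I_\tau}X\le C\mathcal F(0)$. Taking the infimum over $V$ gives $\int_{I_\tau}X\le C\kappa(\tau)$.

If $t>t_*$, then $P\le8\tilde P$ on $I_t$. By (4.4) and the energy inequality, $\int_{I_t}X\le CE_0\le C\kappa(t_*)$.

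In both cases (3.5) finishes the proof. ∎

**Global existence.** Fix $\delta=c/\gamma$. Lemma 4 and (4.2) give $z\le C\varepsilon\le\delta/2$ if $\varepsilon_0$ is small. Together with Lemma 3, this strictly improves all of (H). By continuity, (H) holds throughout the maximal interval of existence.

By (H) and (3.5), Lemma 0 applies at any finite positive time. So the solution is global, and Lemma 3 gives the pressure bound in (1.3).

**The density bound.** Let $t_1=\nu/(\gamma P(1))\le t_*$. We have $Z\le C\varepsilon$ at all times, and
$$Z(t)^4\le C\min\{\varepsilon^4,\ M_0^2t,\ E_0^2/t\}\qquad(t\le t_1).$$
Summing the two geometric tails and counting the remaining terms,
$$\sum_{j\ge0}Z(2^{-j}t)\le C\varepsilon\log(2+\varepsilon^{-4}\Theta)\qquad(t\le t_1).$$
For $t\ge t_1$, the interval $I_t$ has length at least $t_1/2$. Lemma 2 therefore gives, along any trajectory,
$$\Big|\int_{s_1}^{s_2}G\Big|\le C\varepsilon\log(2+\varepsilon^{-4}\Theta)+C_1\varepsilon\,\frac{s_2-s_1}{t_1}.$$

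While $\rho\ge1+C_1\varepsilon$, we have $Q/\nu\ge C_1\varepsilon/t_1$. Integrate $(\log\rho)'=-(Q+G)/\nu$ from the last time at which $\rho=1+C_1\varepsilon$. This gives the first bound in (1.3). ∎

## 5. Proof of Theorem 2

In this section constants may depend on all the parameters. By parabolic scaling we may assume $t_*=1$. We take $\varepsilon=\delta^2$ with $\delta$ small. The idea is to measure the solution relative to its own low-frequency part.

Let $g^\flat=\zeta(-i\nabla)g$, where $\zeta$ is a smooth radial cutoff equal to $1$ for $|\xi|\le1/2$ and supported in $|\xi|\le1$. Define
$$n=\rho-\tilde\rho,\quad m=\rho u,\quad\varrho=\tilde\rho+n^\flat,\quad U=m^\flat/\tilde\rho,\quad w=u-U=u-u^\flat-(nu)^\flat/\tilde\rho,$$
$$\mathcal H=H(\rho)-H(\varrho)-H'(\varrho)(\rho-\varrho),\qquad\mathcal E=\int\tfrac12\rho|w|^2+\mathcal H.$$

**In this section $Q$ denotes $P(\rho)-P(\varrho)$**, and $G,X,z,W$ are defined with this $Q$. The right side of (3.1) then gains the term $f=-\nabla P(\varrho)$.

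We use three elementary facts. First, $\mathcal B\subset L^{3,\infty}$. Second, if $\hat g$ is supported in the unit ball, then $\|g\|_\infty+\|\nabla^kg\|_{L^2\cap L^\infty}\le C_k\|g\|_{\mathcal B}$ for $k\ge1$. Third, with $\mathcal Z=L^1+L^{3/2,\infty}$,
$$\|\hat g\|_{L^2(|\xi|\le s)}\le Cs^{1/2}\|g\|_{\mathcal Z}\qquad(s\le1).\tag{5.1}$$
To see (5.1), split a function of unit $L^{3/2,\infty}$ norm at height $s^2$. The large part has $L^1$ norm at most $C/s$, and the small part has $L^2$ norm at most $C\sqrt s$.

We assume (H) on $(0,T]$, together with
$$\|(n^\flat,m^\flat)\|_{\mathcal B}^2+\mathcal E\le\delta^2.\tag{H$'$}$$
Initially $\|n_0-n_0^\flat\|_2+\|u_0-u_0^\flat\|_2\le C\varepsilon$ and $\|n_0u_0\|_{\mathcal Z}\le C\varepsilon^2$. So the left side of (H′) is at most $C\delta^4$ at $t=0$, and the assumptions hold for small $T$.

By (H′), $|n^\flat|+|U|\le C\delta$. Therefore
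$$\mathcal H\simeq(\rho-\varrho)^2\simeq Q(\rho-\varrho)\simeq Q^2\ \text{ if }\rho\le6,\qquad\mathcal H\simeq\rho^\gamma\ \text{ if }\rho>6.\tag{5.2}$$
In particular $|\{\rho<\tilde\rho/2\}|\le C$, which gives
$$\|g\|_2\le C(\|\sqrt\rho g\|_2+\|\nabla g\|_2)\qquad(g\in D^1).\tag{5.3}$$
Hence $\|w\|_2\le C\delta\sigma^{-1/4}$.

**Step 1: low frequencies.** The equations can be written as
$$n_t+\operatorname{div}m=0,\qquad m_t+P'(\tilde\rho)\nabla n-Lm/\tilde\rho=\mathcal N,$$
$$\mathcal N=-\operatorname{div}(\rho u\otimes u)-(\gamma-1)\nabla H(\rho)-L(nu)/\tilde\rho.$$
By (5.2) and $n^2\le C(1+\rho)H$,
$$\rho|u|^2+H+|nu|\le C\big((1+\rho)|w|^2+\mathcal H+|U|^2+|n^\flat|^2\big).$$
The right side has $\mathcal Z$ norm at most $C\delta^2\sigma^{-1/2}$. By (5.1), for $s\le1$,
$$\|\hat{\mathcal N}\|_{L^2(|\xi|\le s)}\le Cs^{3/2}\delta^2\sigma^{-1/2},\qquad\|(nu)^\flat\|_2\le C\delta^2\sigma^{-1/2}.\tag{5.4}$$

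For $|\xi|\le1$, the linear propagator is bounded by $Ce^{-c|\xi|^2t}$. This classical fact follows from the Lyapunov function $P'(\tilde\rho)|\hat n|^2+|\hat m|^2+c\operatorname{Re}(i\xi\hat n\cdot\overline{\hat m})$. Moreover,
$$s^2\int_0^te^{-cs^2(t-t')}\sigma(t')^{-1/2}\,dt'\le C\qquad(s\le1).$$
Duhamel's formula on each dyadic annulus thus gives
$$\|(n^\flat,m^\flat)\|_{\mathcal B}\le C\delta^2.\tag{5.5}$$
Using the equations for the time derivatives, we deduce
$$\|(n^\flat,U)\|_\infty+\|(\nabla U,\nabla\varrho,\varrho_t,f,f_t,\sqrt\sigma\,U_t)\|_{L^2\cap L^\infty}\le C\delta^2.\tag{5.6}$$

**Step 2: relative energy.** With $\theta=H'(\varrho)$, direct differentiation gives
$$\begin{aligned}\mathcal E'+a(u)={}&a(u,U)-\int\rho\,(U_t+u\cdot\nabla U+\nabla\theta)\cdot w\\&-\int Q\operatorname{div}U-\int(\rho-\varrho)(\theta_t+U\cdot\nabla\theta).\end{aligned}$$
Write $u=w+U$ in the convective term. Use (5.6), $\rho\le6+C\mathcal H$ and $|Q|+|\rho-\varrho|\le C(\sqrt{\mathcal H}+\mathcal H)$. This gives
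$$\mathcal E'+a(u)\le C\delta^3\sigma^{-1/2}.\tag{5.7}$$

**Step 3: the estimates of Section 3.** The force $f$ adds $C\|f\|_2\le C\delta^2$ to the bound for $\|F_1\|_6$ in (3.6). So (3.3) and the bounds for the terms of (3.7) hold with $W+\delta^2$ in place of $W$.

The right side of (3.7) gains
$$\int f\cdot\dot u+\frac1\nu\int(G-Q)\,D_tP(\varrho).$$
Here $\|D_tP(\varrho)\|_2\le C\delta^2\sigma^{-1/4}$. With $\mathcal R=\int f\cdot w$ we have $|\mathcal R|\le C\delta^3\sigma^{-1/4}$, and
$$\int f\cdot\dot u=\mathcal R'+\int\big(f\cdot U_t-f_t\cdot w+f\cdot(u\cdot\nabla u)\big)=\mathcal R'+O(\delta^3\sigma^{-1/2}).$$
Therefore
$$(X-2\mathcal R)'+\mathcal D^2\le C\sigma^{-1}\sqrt{a(u)X}+C\delta^3\sigma^{-3/2}.\tag{5.8}$$
As in (3.5), it follows that, for $t\le T$ and $\tau\le\min(1,T)$,
$$\int_{I_t}\sigma^{1/2}\mathcal D^2\le C\delta^2,\qquad z(t)^2\le\frac C{\sqrt{\sigma(t)}}\int_{I_t}X+C\delta^3,\qquad\int_0^\tau\|u\|_\infty\le C\sqrt\tau.\tag{5.9}$$

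Identity (3.8) gains the term $-k_i*f_i=O(\delta^2)$. The original flux $\nu\operatorname{div}u-(P-\tilde P)$ differs from the present $G$ by $O(\delta^2)$, uniformly. Since $|I_t|\le1$, Lemma 2 holds for the original flux with bound $C\delta$.

The proof of Lemma 3 uses only this bound and $\|\operatorname{div}u\|_2\le C\delta\sigma^{-1/4}$. So Lemma 3 remains valid.

**Step 4: times $t\le1$.** By (5.7), $\mathcal E\le C\delta^3$. By (5.2), the Cauchy–Schwarz inequality and (3.9) with $q=3\gamma$,
$$\|Q\|_2^2\le C\mathcal E+C\mathcal E^{1/2}\Big(\int_{\{\rho>6\}}\rho^{3\gamma}\Big)^{1/2}\le C\delta^{5/2}.$$

Fix $\tau\le\min(1,T)$ and let $\mathcal F=\frac12\int\rho|v|^2+\tau a(V)$, where $v=u-V$. By (1.4), we can choose $V$ so that $\mathcal F(0)\le C\delta^4\sqrt\tau$.

The pressure term in (2.2) is now $\int Q\operatorname{div}v+\int f\cdot v$. By (5.3), $\|v\|_{H^1}^2\le C(a(u)+\mathcal F/\tau)$. Together with (4.3), this gives
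$$\mathcal F'+\frac{a(u)}2\le C\Big(\frac1\tau+\frac{\|u\|_\infty}{\sqrt\tau}\Big)\mathcal F+C\delta^{5/2}.$$
Hence $\int_0^\tau X\le C\delta^{5/2}\sqrt\tau$. By (5.9), $z(\tau)^2\le C\delta^{5/2}$.

**Step 5: times $t\ge1$.** Now $\rho\le3$, so $\|\nabla G\|_2\le C(\mathcal D+\delta^2)$. The function $\rho-\varrho$ has Fourier support in $|\xi|\ge1/2$. By (5.2),
$$c\|\rho-\varrho\|_2^2\le\int(\nu\operatorname{div}u-G)(\rho-\varrho)\le C\big(\|\nabla u\|_2+\|\nabla G\|_2\big)\|\rho-\varrho\|_2.$$
By (5.4), also $\|w\|_2\le C(\|\nabla u\|_2+\delta^2)$. Thus
$$X+\mathcal E\le C\big(a(u)+\mathcal D^2+\delta^4\big).\tag{5.10}$$

The right side of (5.8) is therefore at most $\frac12\mathcal D^2+Ca(u)+C\delta^3$. Put $\mathcal L=X-2\mathcal R+N\mathcal E$, with $N$ large and independent of $\delta$. Then (5.7), (5.8) and (5.10) give
$$\mathcal L'+c\mathcal L\le C\delta^3.$$
With Step 4, this yields $X+\mathcal E\le C\delta^{5/2}$ for $t\ge1$.

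For small $\delta$, (5.5), Lemma 3 and Steps 4–5 strictly improve (H) and (H′). So these hold on the maximal interval of existence, and Lemma 0 shows that the solution is global. The density is bounded near $t=0$ by the local theory, and afterwards by (H). ∎

## 6. Proof of Theorem 3

We may assume that $\eta$ is small. Since $H^{3/2}(\mathbb R^3)\not\subset L^\infty$, there is $\varphi\in C_c^\infty(B(0,1/2))$ with $\|\nabla\varphi\|_{\dot H^{1/2}}\le\eta/2$ and $\varphi(0)$ as large as we wish.

Let $u_0=\nabla\varphi$. Let $\rho_0\le1$ be a high power of a smooth cutoff equal to $1$ on $B(0,1)$. We solve (1.1) with pressure constant $A'=\ell^2A$. Condition (1.2) holds with
$$g=-Lu_0+\frac{A'\gamma}{\gamma-1}\nabla\rho_0^{\gamma-1}.$$

Parabolic scaling back to the constant $A$ preserves $\sup\rho$, $\|u_0\|_{\dot H^{1/2}}$ and $\|P_0\|_{3/2}$, and multiplies $E_0$ by $\ell$. So for small $\ell$ the rescaled data have the required smallness, and Theorem 1 applies. We also take $\ell$ so small that $A'\Lambda^\gamma\le1$ and $\|P_0\|_2\le1$. We work with the solution for $A'$.

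Suppose that $\rho\le\Lambda$ for $0\le t\le1$, so that $P\le1$. In what follows, $C$ may depend on $\Lambda$ and $\nu$, but not on $\varphi$ or $\ell$. By Lemma 4, (1.4) and (4.1),
$$\sum_{j\ge0}Z(2^{-j})^2\le C\big(\|u_0\|_{\dot H^{1/2}}^2+\|P_0\|_2^2\big)\le C.$$
Also $t^{5/4}\|P\|_4^2\le t^{5/4}\|P\|_2\le Ct$. With (3.5), we obtain $\int_0^1W^2\,dt/t\le C$.

Use (3.8) with $r=1$ on the whole interval $[0,1]$. Splitting the commutator integral at $|x-y|=\sqrt t$,
$$|\mathcal C|\le C\|u\|_\infty\big(t^{1/8}\|\nabla u\|_4+t^{-1/4}\|u\|_6\big)\le CW^2/t.$$
Moreover $|\phi*G|\le C\|G\|_2\le Ct^{-1/4}$ and $|\psi(\cdot,1)|\le C$. At the initial time,
$$\psi(0,0)=\varphi(0)-(\phi*\varphi)(0)=\varphi(0).$$

Along the trajectory starting at the origin, we conclude that
$$\nu\log\Lambda\ge\nu\log\rho(x(1),1)=-\int_0^1(P+G)\,dt\ge\varphi(0)-C.$$
This is a contradiction if $\varphi(0)$ is large enough. ∎

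## Appendix: proof of Lemma 0

We follow the higher-order estimates of [10]. We work on an interval $[t_0,T^*)$ with $t_0>0$, and constants may depend on the solution. Here $Q=P-\tilde P$, which is bounded in $L^2\cap L^\infty$ by (2.3).

Applying $\partial_t+\operatorname{div}(u\,\cdot)$ to the momentum equation gives
$$\rho D_t\dot u-L\dot u=\operatorname{div}F,\tag{A}$$
where $F$ is a constant-coefficient combination of $\nabla u\otimes\nabla u$ and $P\nabla u$. Put $\beta=1+\|\nabla\dot u\|_2$.

**(i)** By (3.1), $\|\nabla u\|_6\le C(1+\mathcal D)$. Testing (A) with $\dot u$ gives
$$(\mathcal D^2)'+\|\nabla\dot u\|_2^2\le C\|F\|_2^2\le C(1+\mathcal D^3).$$
Since $\mathcal D\in L^1_t$, it follows that $\mathcal D$ is bounded and $\beta\in L^2_t$.

**(ii)** Let $y=e+\|\nabla(\rho,P)\|_{L^2\cap L^6}$. Elliptic estimates give
$$\|\operatorname{div}u\|_\infty+\|\omega\|_\infty\le C\beta,\qquad\|\nabla^2u\|_2\le Cy,\qquad\|\nabla^2u\|_6\le C(\beta+y).$$
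The Beale–Kato–Majda inequality, in the form stated in [10, Section 2], reads
$$\|\nabla u\|_\infty\le C(\|\operatorname{div}u\|_\infty+\|\omega\|_\infty)\log(e+\|\nabla^2u\|_6)+C\|\nabla u\|_2+C.$$
The transport equations for $\rho$ and $P$ then give $y'\le C\beta^2y\log y$. Thus $y$, $\|\nabla u\|_{H^1}$ and $\|u\|_\infty$ are bounded, and $\|\nabla u\|_{W^{1,6}}\le C\beta$.

**(iii)** We have $\|\nabla^3u\|_2\le C(\beta+\|\nabla^2P\|_2)$. Differentiating the transport equations twice gives
$$\frac d{dt}\|\nabla^2(\rho,P)\|_2\le C\beta\,\big(1+\|\nabla^2(\rho,P)\|_2\big).$$
So this norm is bounded.

**(iv)** Now $\|F\|_2\le C$ and $\|F_t\|_2\le C\beta^2$. Testing (A) with $\partial_t\dot u$ gives
$$\frac d{dt}\Big(\tfrac12a(\dot u)+\int F:\nabla\dot u\Big)+\tfrac12\|\sqrt\rho\,\partial_t\dot u\|_2^2\le C\beta^3.$$
By Gronwall's inequality, $\beta$ is bounded and $\sqrt\rho\,\partial_t\dot u\in L^2_tL^2$. Hence $\|\nabla u\|_{H^2}$ is bounded, and (A) gives $\nabla\dot u\in L^2_tH^1$.

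**(v)** Finally, $\|\nabla^4u\|_2\le C(\|\nabla\dot u\|_{H^1}+\|\nabla^3P\|_2)$ and
$$\frac d{dt}\|\nabla^3(\rho,P)\|_2\le C\big(1+\|\nabla^3(\rho,P)\|_2+\|\nabla^4u\|_2\big).$$
So $\|\nabla^3(\rho,P)\|_2$ is bounded as well.

Thus $(\rho,u)(t)$ satisfies (1.2) with $g=-\dot u(t)$, and all the norms stay bounded as $t\uparrow T^*$. Restarting the local solution close to $T^*$ extends it past $T^*$. ∎
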